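# A short proof of Boutillon's theorem on strongly anisotropic principal eigenfunctions, with the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutillon proved that, when an elliptic operator on a product $Y\times Z$ is slowed down by a factor $\varepsilon$ in the variable $y$, the normalised slices of its principal eigenfunction converge to the principal eigenfunctions of the frozen operators on $Z$. His proof uses quasi-stationary distributions of killed diffusions. We deduce the theorem from a three-line consequence of Harnack's inequality. The proof gives more: the relative error is $O(\varepsilon)$, uniformly up to the boundary, and this order is optimal. Boutillon's two theorems on the limit of the eigenvalue then follow without viscosity solutions.

## 1. The result

### Setting

The hypotheses are those of [1]. Fix $\alpha\in(0,1)$. Each of $Y$ and $Z$ is either a torus $\mathbb R^d/\mathbb Z^d$ or a bounded domain with $C^{2,\alpha}$ boundary, and at least one of them is a torus. Their dimensions are arbitrary. Put
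$$
L_y^\varepsilon f=\varepsilon^2\nabla_y\cdot(A\nabla_y f)+\varepsilon\nabla_y\cdot(fB),\qquad
L_z f=\nabla_z\cdot(a\nabla_z f)+\nabla_z\cdot(fb).
$$
The matrices $A(y)$ and $a(z)$ are symmetric, uniformly elliptic and $C^{2,\alpha}$ up to the boundary. The vector fields $B(y)$ and $b(z)$ are $C^{1,\alpha}$ up to the boundary and tangent to it. The potential $c(y,z)$ is Lipschitz on $\overline Y\times\overline Z$, with constant $\ell$.

Call a function *conormal* if it is $C^2$ up to the boundary and satisfies $\nu\cdot A\nabla_y f=0$ where $y\in\partial Y$, and $\nu\cdot a\nabla_z f=0$ where $z\in\partial Z$. Here $\nu$ is the outward normal. The global and frozen principal eigenfunctions are the positive conormal solutions of
$$
(L_y^\varepsilon+L_z+c)\varphi_\varepsilon=k_\varepsilon\varphi_\varepsilon,\qquad \int_{Y\times Z}\varphi_\varepsilon=1,
$$
$$
(L_z+c(x,\cdot))\psi^x=k^x\psi^x,\qquad \int_Z\psi^x=1\qquad(x\in\overline Y).
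$$
By the classical Krein–Rutman theory, these eigenpairs exist and are unique, and the eigenfunctions are $C^{2,\alpha}$ and strictly positive on the closed domains. Set
$$
\rho_\varepsilon(y)=\int_Z\varphi_\varepsilon(y,z)\,dz .
$$

**Theorem 1.**

(a) There are $C,\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$,
$$
\left|\frac{\varphi_\varepsilon(x,z)}{\rho_\varepsilon(x)\,\psi^x(z)}-1\right|\le C\varepsilon
\qquad\text{for all }(x,z)\in\overline Y\times\overline Z .
$$

(b) For the same $\varepsilon$, all $x\in\overline Y$ and all measurable $E\subset Z$,
$$
\left|\int_E\Big(\frac{\varphi_\varepsilon(x,z)}{\rho_\varepsilon(x)}-\psi^x(z)\Big)dz\right|\le C\varepsilon .
$$

(c) For $x\in Y$, $\beta\in(0,\alpha)$ and $Z'\subset\subset Z$, we have $\varphi_\varepsilon(x,\cdot)/\rho_\varepsilon(x)\to\psi^x$ in $C^{2,\beta}(Z')$ as $\varepsilon\to0$.

### Previous work

Boutillon's main theorem [1, Theorem 1.1] consists of (c) and of the uniform convergence in (b), without a rate. His is the only proof I know. It represents $\varphi_\varepsilon$ as the quasi-stationary distribution of a killed diffusion and verifies the mixing criterion of Champagnat and Villemonais [2] by the parabolic Harnack inequality. It then compares several auxiliary conditioned processes and estimates exit times under a conditioning that can have exponentially small probability. This occupies Sections 2 and 3 of [1].

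Related small-mutation limits have been studied by PDE methods in other models. Lam and Lou [6] use blow-up and a Liouville theorem on a cylinder. Léculier and Mirrahimi [7] use Hamilton–Jacobi equations and a Harnack inequality on strips of width $\varepsilon$.

### What is new

The main contribution is the proof in Sections 2 and 3. Beyond the existence of principal eigenfunctions, it uses only the elliptic Harnack inequality and, for (c), the interior Schauder estimate. The proof in [1] uses both of these as well. Parts (a) and (b) need no probability, parabolic equation, spectral gap, blow-up limit or Liouville theorem.

The pointwise estimate (a) strengthens [1], and Section 4 shows that its rate is optimal. Section 5 gives short proofs of the other two main results of [1].

The idea is to project $\varphi_\varepsilon$, in the variable $z$, onto $\psi^x$. Near the slice $y=x$, the projection almost solves the same equation as $\varphi_\varepsilon$. On the slice where the ratio of $\varphi_\varepsilon$ to its projection is smallest, Harnack's inequality forces this ratio to be almost constant. But the ratio takes the value $1$ on every slice, so its minimum is almost $1$.

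Applying Harnack's inequality to the difference of two ordered solutions is a classical device; see Moser [8] and, for quotients of positive solutions, Húska, Poláčik and Safonov [5]. Projection onto a frozen eigenfunction is standard in adiabatic problems.

## 2. Harnack's inequality and a touching lemma

Constants depend only on the data $Y,Z,A,a,B,b,c$, and $\varepsilon\in(0,1/4)$ is small in terms of the data. For positive quantities, write
$$
f\approx g\quad\text{if}\quad |f/g-1|\le C\varepsilon .
$$
Up to changing $C$, this relation is symmetric and transitive, and it is preserved by products, quotients and integration.

For $x\in\overline Y$, define the slice and the slab
$$
S_x=\{x\}\times\overline Z,\qquad Q_x=\{y\in\overline Y:|y-x|<\varepsilon\}\times\overline Z .
$$
In this section, $K$ is a fixed constant and $P$ is any operator of the form
$$
P=\varepsilon^2\nabla_y\cdot(A\nabla_y)+\nabla_z\cdot(a\nabla_z)+\varepsilon F\cdot\nabla_y+G\cdot\nabla_z+h,
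\qquad |F|,|G|,|h|\le K. \tag{1}
$$

**Harnack's inequality.** *If $w>0$ is conormal and $|Pw|\le\Lambda w$ in $Q_x$, then*
$$
\max_{S_x}w\le H\min_{S_x}w, \tag{2}
$$
*where $H$ depends on $K$, $\Lambda$ and the data, but not on $x$ or $\varepsilon$.*

This is the usual inequality, rescaled. We recall the reduction. By [3, Theorem 8.20], a nonnegative weak solution in a ball $B_{4R}$ of a uniformly elliptic divergence-form equation with bounded measurable coefficients satisfies $\sup_{B_R}w\le H_0\inf_{B_R}w$. The constant depends only on $R$, the dimension, the ellipticity and the coefficient bounds.

Absorb the bounded function $Pw/w$ into $h$ and put $y=x+\varepsilon\eta$. In the variables $(\eta,z)$, the function $w$ solves such an equation, with bounds independent of $x$ and $\varepsilon$. Near the boundary, flatten it and reflect $w$ evenly. The conormal condition makes the extension a weak solution of an equation of the same kind. The bounds stay uniform, because dilation enlarges the boundary charts and preserves their Lipschitz constants. Hence $w(x,z)\le H_0w(x,z')$ whenever $|z-z'|<r$, with $r$ and $H_0$ independent of $x$ and $\varepsilon$. A bounded number of such steps joins any two points of the compact connected set $\overline Z$, which gives (2).

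**Lemma 2 (touching).** *Let $u,v>0$ be conormal in $Q_x$, with*
$$
Pu=0,\qquad |Pv|\le K\varepsilon v,\qquad v\le(1+K\varepsilon)u\qquad\text{in }Q_x .
$$
*If $v=u$ at some point of $S_x$, then $v\approx u$ on $S_x$, with a constant depending only on $K$ and the data.*

*Proof.* Let $w=(1+(K+1)\varepsilon)u-v$. Then $w\ge\varepsilon u$, and so
$$
|Pw|=|Pv|\le K(1+K)\varepsilon u\le K(1+K)w .
$$
Thus (2) applies to both $w$ and $u$. At the touching point, $w/u=(K+1)\varepsilon$. Hence $0<w/u\le H^2(K+1)\varepsilon$ on $S_x$, which gives the claim. ∎

## 3. Proof of Theorem 1

Write $\varphi=\varphi_\varepsilon$ and $\langle f,g\rangle=\int_Zfg\,dz$. Since $b$ is tangent to $\partial Z$, conormal functions satisfy Green's formula
$$
\langle L_zf,g\rangle=\langle f,L_z^*g\rangle,\qquad L_z^*=\nabla_z\cdot(a\nabla_z)-b\cdot\nabla_z .
$$
In particular $\int_ZL_zf=0$, and likewise $\int_YL_y^\varepsilon f=0$. Therefore
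$$
k^x=\langle c(x,\cdot),\psi^x\rangle,\qquad k_\varepsilon=\int_{Y\times Z}c\varphi, \tag{3}
$$
and both are bounded in absolute value by $\|c\|_\infty$.

Let $\chi^x>0$ be the conormal principal eigenfunction of $L_z^*+c(x,\cdot)$, with integral $1$. Pairing with $\psi^x$ shows that its eigenvalue is $k^x$. Green's formula also gives
$$
(k^x-k^{x'})\langle\psi^x,\chi^{x'}\rangle=\big\langle(c(x,\cdot)-c(x',\cdot))\psi^x,\chi^{x'}\big\rangle,
$$
so $|k^x-k^{x'}|\le\ell|x-x'|$.

**Step 1. If $|x-x'|\le\varepsilon$, then $\psi^{x'}\approx\psi^x$ and $\chi^{x'}\approx\chi^x$.**

Take $u=\psi^x$ and $v=t\psi^{x'}$, where $t=\min(\psi^x/\psi^{x'})$. Then $v\le u$, with equality somewhere, and
$$
|(L_z+c(x,\cdot)-k^x)v|=|c(x,\cdot)-c(x',\cdot)+k^{x'}-k^x|\,v\le2\ell\varepsilon v .
$$
Regard $u$ and $v$ as functions of $(y,z)$ that do not depend on $y$. Lemma 2 gives $t\psi^{x'}\approx\psi^x$, and integrating gives $t\approx1$. The same argument with $L_z^*$ treats $\chi$.

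Since $\psi^x$ and $\chi^x$ do not depend on $\varepsilon$, this also shows that they are continuous in $x$, uniformly in $z$.

**Step 2. The projection of $\varphi$ is almost a solution.**

From now on $P=L_y^\varepsilon+L_z+c-k_\varepsilon$. This operator has the form (1), and $P\varphi=0$. For $x\in\overline Y$, define
$$
(\Pi_xf)(y,z)=\frac{\langle f(y,\cdot),\chi^x\rangle}{\langle\psi^x,\chi^x\rangle}\,\psi^x(z),\qquad v_x=\Pi_x\varphi .
$$
The function $v_x$ is positive and conormal.

Write $P=P_x+e$, where $e(y,z)=c(y,z)-c(x,z)$. The projection $\Pi_x$ commutes with $L_y^\varepsilon$, whose coefficients do not depend on $z$. Moreover, Green's formula gives
$$
\Pi_x(L_z+c(x,\cdot))\varphi=k^xv_x=(L_z+c(x,\cdot))v_x .
$$
Hence $P_xv_x=\Pi_xP_x\varphi=-\Pi_x(e\varphi)$. Since $\Pi_x$ preserves positivity on each slice and $|e|\le\ell\varepsilon$ in $Q_x$,
$$
|Pv_x|=|e\,v_x-\Pi_x(e\varphi)|\le2\ell\varepsilon\,v_x\qquad\text{in }Q_x . \tag{4}
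$$

Now project each slice onto its own eigenfunction, by setting $\Phi(y,z)=v_y(y,z)$. By Step 1, $\Phi$ is continuous and
$$
v_x\approx\Phi\ \text{ in }Q_x,\qquad v_x=\Phi\ \text{ on }S_x . \tag{5}
$$
By construction $\langle\Phi(x,\cdot)-\varphi(x,\cdot),\chi^x\rangle=0$. As $\chi^x>0$ and $\overline Z$ is connected,
$$
\Phi=\varphi\ \text{ at some point of every slice.} \tag{6}
$$

**Step 3. The worst slice.**

Let $\theta>0$ be the minimum of $\varphi/\Phi$ over $\overline Y\times\overline Z$, and let $S_x$ be a slice on which it is attained. By (5),
$$
\theta v_x\le(1+C\varepsilon)\,\theta\Phi\le(1+C\varepsilon)\varphi\qquad\text{in }Q_x,
$$
and $\theta v_x=\varphi$ at the minimum point. By (4), Lemma 2 applies to $u=\varphi$ and $v=\theta v_x$. It gives $\theta\Phi\approx\varphi$ on $S_x$. Evaluating at the point given by (6), we get
$$
\theta\approx1 .
$$

**Step 4. Every slice.**

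We now know that $\Phi\le(1+C\varepsilon)\varphi$ everywhere. Let $x\in\overline Y$ be arbitrary. By (5), $v_x\le(1+C'\varepsilon)\varphi$ in $Q_x$. By (6), $v_x=\varphi$ somewhere on $S_x$. So (4) and Lemma 2 give $\varphi\approx v_x$ on $S_x$.

This says that $\varphi(x,\cdot)\approx m\psi^x$ for some number $m>0$. Integrating over $Z$ gives $m\approx\rho_\varepsilon(x)$, which proves (a). Multiplying (a) by $\psi^x$ and integrating over $E$ proves (b).

**Step 5. Derivatives.**

This last step is the routine one used in [1]. Fix $x\in Y$ and let $D=\{|\eta|<1\}\times Z$. For small $\varepsilon$, the positive function
$$
u_\varepsilon(\eta,z)=\varphi(x+\varepsilon\eta,z)/\rho_\varepsilon(x)
$$
solves a homogeneous elliptic equation in $D$. Its ellipticity constants and the $C^{0,\alpha}$ norms of its coefficients are controlled independently of $\varepsilon$.

By (a), $u_\varepsilon(0,\cdot)$ is uniformly bounded. The interior Harnack inequality therefore bounds $u_\varepsilon$ uniformly on compact subsets of $D$. The interior Schauder estimate [3, Theorem 6.2] bounds the $C^{2,\alpha}$ norm on a compact set by the supremum on a slightly larger one. Thus the functions $u_\varepsilon(0,\cdot)$ are bounded in $C^{2,\alpha}_{\rm loc}(Z)$, hence precompact in $C^{2,\beta}(Z')$. By (a), their only possible limit is $\psi^x$. This proves (c). ∎

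## 4. The rate is optimal

The order $\varepsilon$ cannot be improved in general, even in (b). Take $Y=Z=\mathbb R/\mathbb Z$, $A=a=B=1$, $b=0$ and $c(y,z)=c_0(y+z)$, where $c_0(s)=\cos2\pi s$. For $\varepsilon\ge0$, let $(g_\varepsilon,\kappa_\varepsilon)$ be the periodic principal eigenpair of
$$
(1+\varepsilon^2)g_\varepsilon''+\varepsilon g_\varepsilon'+c_0g_\varepsilon=\kappa_\varepsilon g_\varepsilon,\qquad\int_0^1g_\varepsilon=1 .
$$
By uniqueness, $\varphi_\varepsilon(y,z)=g_\varepsilon(y+z)$, $\rho_\varepsilon=1$ and $\psi^y(z)=g_0(y+z)$. On every slice, the supremum over $E$ in (b) is therefore $\frac12\|g_\varepsilon-g_0\|_{L^1}$.

Suppose that $f_\varepsilon=(g_\varepsilon-g_0)/\varepsilon\to0$ in $L^1$ along a sequence $\varepsilon\to0$. We have $\kappa_\varepsilon-\kappa_0=\varepsilon\int c_0f_\varepsilon$, so subtracting the two equations gives
$$
g_\varepsilon'=-f_\varepsilon''-\varepsilon g_\varepsilon''-(c_0-\kappa_0)f_\varepsilon+g_\varepsilon\int_0^1c_0f_\varepsilon\ \longrightarrow\ 0
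$$
in distributions. Then $g_0$ is constant, which forces $c_0$ to be constant, a contradiction. Hence $\liminf_{\varepsilon\to0}\|g_\varepsilon-g_0\|_{L^1}/\varepsilon>0$.

## 5. The eigenvalue theorems

For completeness, we also derive Theorems 1.2 and 1.3 of [1]. When nothing depends on $z$, formulas of the type in (ii), and the square-root ansatz used below, go back to Hamel, Nadin and Roques [4].

**Corollary 3.**

(i) If $B\equiv0$, then $k_\varepsilon\to\max_{y\in\overline Y}k^y$.

(ii) Suppose that $Y=\mathbb R/\mathbb Z$. Set
$$
V(y)=k^y-\frac{B(y)^2}{4A(y)},\qquad M=\max V,\qquad\gamma=\int_0^1\frac B{2A},\qquad
j(k)=\int_0^1\sqrt{\frac{k-V}A}\quad(k\ge M).
$$
Then $k_\varepsilon\to M$ if $|\gamma|\le j(M)$, and $k_\varepsilon\to j^{-1}(|\gamma|)$ if $|\gamma|\ge j(M)$.

*Proof.* Integrate the equation for $\varphi_\varepsilon$ over $Z$. By Theorem 1(a) and (3), the positive conormal function $\rho_\varepsilon$ satisfies
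$$
L_y^\varepsilon\rho_\varepsilon+c_\varepsilon\rho_\varepsilon=k_\varepsilon\rho_\varepsilon,\qquad
c_\varepsilon(y):=\frac{\langle c(y,\cdot),\varphi_\varepsilon(y,\cdot)\rangle}{\rho_\varepsilon(y)}=k^y+O(\varepsilon), \tag{7}
$$
uniformly in $y$. So $k_\varepsilon$ is the principal eigenvalue of an operator on $Y$ alone.

(i) This operator is symmetric, and Rayleigh's formula gives
$$
k_\varepsilon=\max_{\zeta\in H^1(Y),\ \|\zeta\|_2=1}\int_Y\big(c_\varepsilon\zeta^2-\varepsilon^2\nabla\zeta\cdot A\nabla\zeta\big).
$$
Hence $\limsup k_\varepsilon\le\max k^y$, and $\liminf k_\varepsilon\ge\int k^y\zeta^2$ for each such $\zeta$. Concentrating $\zeta$ near a maximum point of $k^y$ proves (i).

(ii) Put $q=\varepsilon\rho_\varepsilon'/\rho_\varepsilon+B/(2A)$. Then $\int_0^1q=\gamma$, and (7) becomes
$$
\varepsilon(Aq)'+Aq^2+V=k_\varepsilon+O(\varepsilon). \tag{8}
$$
Let $g$ be a periodic $C^1$ function with integral $\gamma$. Then $q-g$ has a periodic primitive. At a maximum of this primitive, $q=g$ and $(Aq)'\le(Ag)'$. At a minimum, $q=g$ and the inequality is reversed. Evaluating (8) at these two points gives
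$$
\min(Ag^2+V)\le\liminf k_\varepsilon\le\limsup k_\varepsilon\le\max(Ag^2+V). \tag{9}
$$
By mollification, (9) holds for every continuous periodic $g$ with integral $\gamma$.

If $|\gamma|\ge j(M)$, let $k=j^{-1}(|\gamma|)$ and take $g=\pm\sqrt{(k-V)/A}$, with the sign chosen so that $\int g=\gamma$. Then $Ag^2+V\equiv k$, and (9) gives $k_\varepsilon\to k$.

If $|\gamma|<j(M)$, take $g=\frac{\gamma}{j(M)}\sqrt{(M-V)/A}$. Then $Ag^2+V\le M$, so $\limsup k_\varepsilon\le M$. For the lower bound, multiply (8) by $\zeta^2$, where $\zeta$ is smooth and periodic with $\int\zeta^2=1$, and integrate by parts:
$$
k_\varepsilon+O(\varepsilon)=\int_0^1\Big(A(q\zeta-\varepsilon\zeta')^2-\varepsilon^2A\zeta'^2+V\zeta^2\Big).
$$
Thus $\liminf k_\varepsilon\ge\int V\zeta^2$. Concentrating $\zeta$ near a maximum point of $V$ gives $\liminf k_\varepsilon\ge M$. ∎

## References

1. N. Boutillon, *The principal eigenvalue problem for a strongly anisotropic second-order elliptic operator*, arXiv:2311.12232.
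2. N. Champagnat and D. Villemonais, *Exponential convergence to quasi-stationary distribution and Q-process*, Probab. Theory Related Fields 164 (2016), 243–283.
3. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
4. F. Hamel, G. Nadin and L. Roques, *A viscosity solution method for the spreading speed formula in slowly varying media*, Indiana Univ. Math. J. 60 (2011), 1229–1247.
5. J. Húska, P. Poláčik and M. V. Safonov, *Harnack inequalities, exponential separation, and perturbations of principal Floquet bundles for linear parabolic equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 24 (2007), 711–739.
6. K.-Y. Lam and Y. Lou, *A mutation-selection model for evolution of random dispersal*, arXiv:1506.00662.
7. A. Léculier and S. Mirrahimi, *Adaptation to a heterogeneous patchy environment with nonlocal dispersion*, arXiv:2103.09634.
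8. J. Moser, *On Harnack's theorem for elliptic differential equations*, Comm. Pure Appl. Math. 14 (1961), 577–591.
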